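\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\hcap}{\operatorname{hcap}}

\begin{document}

\title{A short way from CLE($\kappa$) to SLE($\kappa,\rho$)'s}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Werner and Wu proved that a one-sided restriction curve, together with the CLE$_\kappa$ loops that it meets, has an SLE$_\kappa(\rho)$ as its right boundary. We give a short proof, which evaluates the restriction martingale of SLE at a random hull made of loop-soup clusters and exchanges two expectations.
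\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of Werner and Wu \cite{WW}, which builds chordal SLE curves from the loops of a Conformal Loop Ensemble. Let $D$ be a simply connected domain with marked boundary points $a$ and $b$, and let $\kappa\in(8/3,4]$. The statement involves three random objects, which Section~\ref{S2} describes precisely.

\begin{itemize}
\item Schramm's SLE$_\kappa$ \cite{Sch} is the curve from $a$ to $b$ whose Loewner driving function is a Brownian motion of speed $\kappa$. In the variant SLE$_\kappa(\rho)$, where $\rho>-2$, a drift pushes the curve away from the left boundary arc or pulls it towards that arc.

\item CLE$_\kappa$ is a conformally invariant family of disjoint simple loops in $D$. Sheffield and Werner \cite{SW} showed that it consists of the outer boundaries of the outermost clusters of a Brownian loop-soup of intensity $c=(3\kappa-8)(6-\kappa)/(2\kappa)$.

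\item The one-sided restriction curve with exponent $\alpha>0$ \cite{LSW} is a simple curve from $a$ to $b$. Its probability of avoiding an obstacle attached to the right boundary arc is the $\alpha$-th power of a conformal derivative.
\end{itemize}

Take a restriction curve $\gamma$ and an independent CLE$_\kappa$. Let $\eta$ be the right boundary of the union of $\gamma$ and the loops that it meets.

\begin{theorem}[Werner and Wu]\label{main}
If $\alpha=(6-\kappa)/(2\kappa)$, then $\eta$ has the law of chordal SLE$_\kappa$ in $D$ from $a$ to $b$.
\end{theorem}

Every other value of $\alpha$ produces an SLE$_\kappa(\rho)$. This is Theorem~\ref{main2} below, and it is the statement that we prove.

Here is the idea. To each obstacle $A$ corresponds a well-known local martingale of the SLE. It contains a factor $e^{cL}$, where $L$ is the mass of the Brownian loops that join the curve to $A$. This factor prevents one from reading off the probability that the curve avoids $A$. We take for $A$ a fixed set $F$ \emph{together with all the loop-soup clusters attached to it}. Given the curve and the loops that miss it, this obstacle avoids the curve with probability exactly $e^{-cL}$, and the two factors cancel. What remains says that the SLE avoids $F$ with the same probability as $\gamma$ avoids $A$. The latter is the probability that $\eta$ avoids $F$.

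\medbreak
Some comments on earlier work are in order.

\begin{enumerate}
\item The result was announced in \cite{W03}. The proof in \cite{WW} establishes a conformal Markov property for $\eta$, by adapting the explorations and pinned configurations of \cite{SW}. It then finds the parameters by comparing Radon--Nikodym derivatives.

\item The shortest earlier proof that we know is due to Cai and Gao \cite[Section 1.3]{CG}. They use the fact that $\eta$ and SLE$_\kappa(\rho)$ obey the same Radon--Nikodym formula under changes of domain, referring to \cite{Dub,WW} for the SLE, and they prove that this formula has only one solution. To do so, they discover the clusters attached to an obstacle one generation of loops at a time. They then control the limit with an approximation theorem for clusters and several estimates on conformal maps. Xie \cite{Xie} has since proved uniqueness for all $c\le1$, by testing against random SLE arcs and solving a triangular system of moments.

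\item We owe several things to these papers. The avoidance formula of Proposition~\ref{avoid} is, for $o=0$, the one found in \cite[Theorem 1.3]{CG}. Random test sets are used by Cai \cite{Cai} and by Xie \cite{Xie}. The change of measure in Lemma~\ref{mart} is the finite-time part of an argument in \cite[Section 3]{WW}, and Subsection~\ref{S41} is a variant of \cite[Section 2.4]{WW}. All of this is proved below, and no result of these four papers is assumed.

What we add is Lemma~\ref{soup}, together with a capacity bound that lets us use it at finite times. The lemma splits the soup according to the curve instead of exploring it from the obstacle, and so treats all generations at once. We therefore need no Markov property or Radon--Nikodym formula for $\eta$, no such formula for the infinite SLE, no uniqueness theorem and no iteration.

\item Apart from standard facts, the inputs are those of all earlier proofs: the loop-soup construction of CLE and Dub\'edat's It\^o calculation. A reader who grants that SLE$_\kappa(\rho)$ is a simple curve tending to infinity can stop at the end of Section~\ref{S3}. In \cite{WW} this regularity is part of the conclusion, and Section~\ref{S4} recovers it in our approach too.
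\end{enumerate}

\section{Preliminaries}\label{S2}

By conformal invariance, we work in the upper half-plane $\HH$ with $a=0$ and $b=\infty$. We write $\R_-=(-\infty,0]$. Throughout, $\kappa\in(8/3,4]$ and $\rho>-2$ are fixed, and
\[
c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}\in(0,1],\qquad
\alpha=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa}.
\]
The map $\rho\mapsto\alpha$ is a bijection from $(-2,\infty)$ onto $(0,\infty)$.

\subsection{Conformal restriction}

A \emph{probe} is a compact connected set $F\subset\ov\HH\setminus\R_-$ that meets the real line. Its \emph{filling} is the complement in $\ov\HH$ of the unbounded component of $\ov\HH\setminus F$. Filled probes are called \emph{hulls}. An unbounded connected subset of $\ov\HH$ avoids a probe if and only if it avoids its filling.

If $A$ is a hull, or a real translate of one, $h_A$ denotes the conformal map from $\HH\setminus A$ onto $\HH$ with $h_A(z)=z+\hcap(A)/z+o(1/z)$ at infinity. The capacity $\hcap(A)$ is non-negative and increases with $A$.

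The restriction curve with exponent $\alpha$ \cite{LSW} is the random simple curve $\gamma$ from $0$ to $\infty$ in $\ov\HH\setminus(0,\infty)$ such that, for every hull $A$,
\begin{equation}\label{restr}
\PP(\gamma\cap A=\emptyset)=h_A'(0)^\alpha .
\end{equation}

\subsection{Simple CLEs}

Let $\mu$ be the Brownian loop measure in $\HH$ \cite{LW}, normalized so that \eqref{schw} below holds. (It is half of the measure used in \cite{CG}.) We write $L(X,Y)$ for the mass of the loops that meet both $X$ and $Y$.

The loop-soup $\LL$ is a Poisson point process of intensity $c\mu$. The loops that stay in a simply connected subdomain have the law of a conformal image of $\LL$. A \emph{cluster} is the union of a maximal family of loops, any two of which are joined by a finite chain of intersecting loops. We use the following theorem of Sheffield and Werner \cite[Theorems 1.5 and 1.6, Lemma 9.7]{SW}.

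\begin{quote}
\emph{The outer boundaries of the outermost clusters of $\LL$ form a CLE$_\kappa$. Almost surely, they bound pairwise disjoint closed Jordan discs in $\HH$, which contain all the clusters. For each $\eps>0$, only finitely many of these discs have spherical diameter greater than $\eps$.}
\end{quote}

We call these discs \emph{islands}. The boundary of an island lies in the closure of a single cluster. If one adds to a closed (or compact) subset of $\ov\HH$ all the islands that meet it, the result is again closed (or compact), and its trace on $\R$ is unchanged.

\subsection{SLE$_\kappa(\rho)$ and its local martingale}

Let $B$ be a Brownian motion and let $o\le0$. Let $(W,O)$ be the solution of
\begin{equation}\label{sde}
dW_t=\sqrt\kappa\,dB_t+\frac{\rho\,dt}{W_t-O_t},\qquad
dO_t=\frac{2\,dt}{O_t-W_t},\qquad W_t\ge O_t,
\end{equation}
started from $(0,o)$, with convergent integrals. The process $X=W-O$ is $\sqrt\kappa$ times a Bessel process of dimension $1+2(\rho+2)/\kappa>1$. Pathwise uniqueness holds because its drift $(\rho+2)/X$ is decreasing in $X$.

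Let $g_t$ solve $\partial_tg_t(z)=2/(g_t(z)-W_t)$ with $g_0(z)=z$. Let $K_t$ be the compact connected set of the points of $\ov\HH$ swallowed by time $t$, and put $K_\infty=\bigcup_tK_t$. This chain is SLE$_\kappa(\rho)$ with force point $o$. When no force point is mentioned, $o=0$. We do not assume that the chain is generated by a curve.

Almost surely, \emph{no point $x>0$ is swallowed}. Indeed, $Y_t=g_t(x)-W_t$ satisfies $dY=(2/Y-\rho/X)\,dt-\sqrt\kappa\,dB$, and $X+Y\ge x$. So the term $\rho/X$ is bounded while $Y\le x/2$. By Girsanov's theorem, $Y$ does not reach $0$, since a Bessel process of dimension $1+4/\kappa\ge2$ does not.

Let $T_A$ be the first time at which $K_t$ meets a set $A$. For a hull $A$ and $t<T_A$, put $h_t=h_{g_t(A)}$, $\wt W_t=h_t(W_t)$, $\wt O_t=h_t(O_t)$, and
\[
p_t=h_t'(W_t),\qquad q_t=\frac{\wt W_t-\wt O_t}{W_t-O_t},\qquad r_t=h_t'(O_t),
\]
with $q_t=p_t$ when $W_t=O_t$. The sets $h_0(K_t)$ form a Loewner chain driven by $\wt W$ and run at speed $p_t^2$. We recall the standard formulas (see \cite[Section 5]{LSW}, \cite{LW} and \cite[Section 3]{Dub})
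\begin{gather}
d\wt W_t=p_t\,dW_t+\Big(\frac\kappa2-3\Big)h_t''(W_t)\,dt,\qquad
d\wt O_t=\frac{2p_t^2\,dt}{\wt O_t-\wt W_t},\label{image}\\
L(K_t,A)=-\frac16\int_0^tSh_s(W_s)\,ds,\label{schw}
\end{gather}
where $Sh$ is the Schwarzian derivative of $h$. Computing $\hcap(K_t\cup A)$ in two ways gives $2t+\hcap(g_t(A))=\hcap(A)+2\int_0^tp_s^2\,ds$, that is,
\begin{equation}\label{cap}
\frac{d}{dt}\hcap(g_t(A))=-2(1-p_t^2).
\end{equation}
Finally, define
\[
Z_t(A)=p_t^{(6-\kappa)/(2\kappa)}\,q_t^{\rho/\kappa}\,r_t^{\rho(\rho+4-\kappa)/(4\kappa)},
\qquad M_t(A)=Z_t(A)\,e^{cL(K_t,A)}.
\]
Dub\'edat's It\^o calculation \cite[Lemma 1]{Dub} states that $M$ is a local martingale on $[0,T_A)$, with
\begin{equation}\label{ito}
dM_t=M_tJ_t\,dB_t,\qquad
\sqrt\kappa\,J_t=\Big(3-\frac\kappa2\Big)\frac{h_t''(W_t)}{p_t}
+\frac{\rho\,p_t}{\wt W_t-\wt O_t}-\frac{\rho}{W_t-O_t}.
\end{equation}
When $o=0$, we have $Z_0(A)=h_A'(0)^\alpha$.

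We also need the following bounds (compare \cite[Lemma 2]{Dub}), in which $m=m(\kappa,\rho)>0$:
\begin{equation}\label{bounds}
p_t^{\,m}\le Z_t(A)\le1 .
\end{equation}
To see them, use the Nevanlinna representation $h_t^{-1}(z)=z+\int(x-z)^{-1}\nu(dx)$, where $\nu$ is a positive measure carried by the right of $\wt W_t$. It gives
\[
\frac1p=1+\int\frac{\nu(dx)}{(x-\wt W)^2},\qquad
\frac1q=1+\int\frac{\nu(dx)}{(x-\wt W)(x-\wt O)},\qquad
\frac1r=1+\int\frac{\nu(dx)}{(x-\wt O)^2}.
\]
Hence $p\le q\le r\le1$, and $pr\le q^2$ by Cauchy--Schwarz. Now
\[
Z=r^{\alpha}\,(q/r)^{(\rho+6-\kappa)/\kappa}\,(pr/q^2)^{(6-\kappa)/(2\kappa)} .
\]
The three bases lie in $[p,1]$ and the three exponents are positive, which proves \eqref{bounds}.

\subsection{Main statement}

For a closed set $C\subset\ov\HH$ that avoids $(0,\infty)$, let $R(C)$ be the component of $\ov\HH\setminus(C\cup\R_-)$ that contains $(0,\infty)$. The \emph{right boundary} of $C$ is the boundary of $R(C)$ relative to $\ov\HH$.

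Let $\gamma$ be a restriction curve with exponent $\alpha$, independent of $\LL$. Let $S$ be the union of $\gamma$ and the islands that it meets, and let $\eta$ be the right boundary of $S$. Using CLE loops in place of islands would give the same $\eta$.

\begin{theorem}[Werner and Wu]\label{main2}
For all $\kappa\in(8/3,4]$ and $\rho>-2$, the set $\eta$ is almost surely a simple curve from $0$ to $\infty$, and this curve is an SLE$_\kappa(\rho)$.
\end{theorem}

Theorem~\ref{main} is the case $\rho=0$.

\section{Identification of the law}\label{S3}

Fix a probe $F$, and let $(K_t)$ be an SLE$_\kappa(\rho)$ with force point $o\le0$, independent of $\LL$. Let $\LL_t$ be the collection of the loops that avoid $K_t$. Define
\[
V_t=F\cup\{\text{clusters of $\LL_t$ that meet $F$}\},\qquad
A_t=\text{the filling of }\ov{V_t}.
\]
The sets $A_t$ are hulls, they decrease with $t$, and $A_0$ depends on the soup only. The proof rests on two identities, one for the soup and one for the SLE. We write $\E_\LL$ for the expectation over the soup when the SLE is fixed.

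\begin{lemma}\label{soup}
Fix $t$, and fix the SLE, with $t<T_F$. Then $A_t$ almost surely avoids $K_t$, and for every measurable $f\ge0$,
\[
\E_\LL\big[1_{t<T_{A_0}}\,e^{cL(K_t,A_0)}f(A_0)\big]=\E_\LL\big[f(A_t)\big].
\]
\end{lemma}

\begin{lemma}\label{mart}
For every deterministic hull $A$ and every $t$, one has $\E[1_{t<T_A}M_t(A)]=Z_0(A)$.
\end{lemma}

\subsection{Proof of Lemma \ref{soup}}

The collection $g_t(\LL_t)$ is a loop-soup in $\HH$. Its islands that meet $g_t(F)$ form, together with $g_t(F)$, a compact subset of $\HH\cup g_t(F)$. Mapping back, we see that $\ov{V_t}$ avoids $K_t$. So does $A_t$, because $K_t\cup\R_-$ is connected and unbounded.

Let $G$ be the event that no loop of $\LL$ meets both $K_t$ and $V_t$. On $G$, every chain of loops starting from $F$ stays in $\LL_t$, so that $V_0=V_t$ and $A_0=A_t$. Off $G$, the set $V_0$ contains a loop that meets $K_t$. Hence $G=\{t<T_{A_0}\}$ almost surely. The loops that meet $K_t$ are independent of $\LL_t$, and therefore
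\[
\PP_\LL(G\mid\LL_t)=e^{-cL(K_t,V_t)}=e^{-cL(K_t,A_t)}.
\]
For the second equality, note that a loop joining $K_t$ to $A_t$ meets $\ov{V_t}$. A Brownian path makes arbitrarily small closed loops around the first point at which it hits $\ov{V_t}$, so it also meets the connected set $V_t$.

Since $L(K_t,A_t)$ is finite, the left-hand side in the lemma equals
\[
\E_\LL\big[1_G\,e^{cL(K_t,A_t)}f(A_t)\big]=\E_\LL[f(A_t)].\tag*{\qed}
\]

\subsection{Proof of Lemma \ref{mart}}

Take a solution of \eqref{sde} started from $(h_A(0),h_A(o))$. Map its chain and its force point by $h_A^{-1}$, and reparametrize by capacity. Let $\QQ$ be the law of the resulting pair $(W,O)$, which describes SLE$_\kappa(\rho)$ in $\HH\setminus A$. The chain that we started from swallows no real point to the right of its starting point. Hence $T_A=\infty$ under $\QQ$.

Let $\sigma_n$ be the first time at which $M_s\ge n$ or $\operatorname{dist}(W_s,g_s(A))\le1/n$. The events $\{t<\sigma_n\}$ increase to $\{t<T_A\}$. Weight $\PP$ by the bounded density $M_{t\wedge\sigma_n}/M_0$. By Girsanov's theorem, $dB^*_s=dB_s-J_s\,ds$ then defines a Brownian motion up to time $t\wedge\sigma_n$. Substituting \eqref{sde} and \eqref{ito} into \eqref{image} gives
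\[
d\wt W_s=\sqrt\kappa\,p_s\,dB^*_s+\frac{\rho\,p_s^2\,ds}{\wt W_s-\wt O_s},\qquad
d\wt O_s=\frac{2p_s^2\,ds}{\wt O_s-\wt W_s}.
\]
In the time scale $\int p_s^2\,ds$, this is \eqref{sde}. By uniqueness, the weighted measure agrees with $\QQ$ up to time $t\wedge\sigma_n$. Thus $\E[1_{t<\sigma_n}M_t]=M_0\,\QQ(t<\sigma_n)$, and we conclude by monotone convergence.\qed

\subsection{Exchanging the expectations}

\begin{proposition}\label{avoid}
For every $o\le0$ and every probe $F$, one has $\PP(K_\infty\cap F=\emptyset)=\E[Z_0(A_0)]$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{mart} to $A=A_0$, conditionally on the soup. Then integrate over the soup first, using Lemma~\ref{soup} with $f=Z_t$. For every $t$, this gives
\begin{equation}\label{key}
\E[Z_0(A_0)]=\E\big[1_{t<T_{A_0}}\,e^{cL(K_t,A_0)}Z_t(A_0)\big]=\E\big[1_{t<T_F}\,Z_t(A_t)\big].
\end{equation}

It remains to remove the factor $Z_t(A_t)$. Let $I$ be the set of times $t<T_F$ at which $A_t$ avoids $K_t$. By Lemma~\ref{soup} and Fubini's theorem, $I$ almost surely contains $0$ and almost every $t<T_F$. For $t\in I$, put $\varphi(t)=\hcap(g_t(A_t))$.

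If $s<t$ belong to $I$, then \eqref{cap} and $A_t\subset A_s$ give $\varphi(t)\le\hcap(g_s(A_t))\le\varphi(s)$. So $\varphi$ is non-increasing. When $t$ is close to $s$, we also have $\varphi(t)\le\hcap(g_t(A_s))$, with equality at $t=s$. By \eqref{cap} again, $\varphi'(s)\le-2(1-p_s(A_s)^2)$ for almost every $s<T_F$. Lebesgue's theorem on monotone functions now yields
\[
2\int_0^{T_F}\big(1-p_t(A_t)^2\big)\,dt\le\varphi(0)=\hcap(A_0)<\infty .
\]
By \eqref{bounds}, the integral $\int_0^{T_F}(1-Z_t(A_t))\,dt$ is almost surely finite as well. The average of $1_{t<T_F}Z_t(A_t)$ over $t\in[0,n]$ therefore converges boundedly to $1_{T_F=\infty}$. Averaging \eqref{key} over $[0,n]$ and letting $n\to\infty$ proves the proposition.
\end{proof}

Now take $o=0$. By \eqref{restr}, the proposition says that
\begin{equation}\label{same}
\PP(K_\infty\cap F=\emptyset)=\PP\big(\gamma\cap\ov{V_0(F)}=\emptyset\big),
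\end{equation}
where we have made the dependence on $F$ explicit. Apply this to the closed $\eps$-neighborhood $F^\eps$ of $F$ in $\ov\HH$, and let $\eps\downarrow0$. The events on the left increase to $\{\ov{K_\infty}\cap F=\emptyset\}$. Those on the right increase to $\{S\cap F=\emptyset\}$, for the following two reasons.

\begin{itemize}
\item If the closed set $S$ avoids $F$, it avoids $F^\eps$ for small $\eps$. Then $\gamma$ avoids $F^\eps$ and the islands that meet $F^\eps$, hence also $\ov{V_0(F^\eps)}$.
\item If $S$ meets $F$, then either $\gamma$ meets $F$, or some island meets both. In the second case, $\gamma$ and $F$ both meet the boundary of this island, since they are connected and reach $\R$. So they meet the closure of the same cluster. In both cases $\gamma$ meets $\ov{V_0(F^\eps)}$ for every $\eps$.
\end{itemize}

Thus $\PP(\ov{K_\infty}\cap F=\emptyset)=\PP(S\cap F=\emptyset)$ for every probe $F$. Taking $F=[1/n,n]$ shows that $\ov{K_\infty}$ avoids $(0,\infty)$. A probe that contains the point $1$ avoids a closed set $C$ exactly when it lies in $R(C)$. The events $\{F\subset R\}$, for such probes, are stable under finite intersections. They determine the law of $R$, because $R$ is a countable union of probes made of a rational polygonal path from $1$ and a closed rational disc or half-disc. We conclude that
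\begin{equation}\label{law}
R(S)\text{ and }R(\ov{K_\infty})\text{ have the same law.}
\end{equation}

If one grants that SLE$_\kappa(\rho)$ is generated by a simple curve tending to infinity (see \cite[Theorem 1.3]{MS} for continuity and transience), then this curve is the right boundary of $\ov{K_\infty}$, and \eqref{law} is Theorem~\ref{main2}.

\section{Consequences for the regularity of the paths}\label{S4}

We now complete the proof without granting this fact. It suffices to prove the next two lemmas, the second of which uses the first.

\begin{lemma}\label{jordan}
Almost surely, $\eta$ is a simple curve from $0$ to $\infty$.
\end{lemma}

\begin{lemma}\label{trace}
Almost surely, the right boundary of $\ov{K_\infty}$ is a simple curve that generates the chain $(K_t)$.
\end{lemma}

\subsection{Proof of Lemma \ref{jordan}}\label{S41}

We first show that $\gamma$ touches no island whose interior lies in $R(\gamma)$. Condition on the soup. Fix an island $C$ and a rational polygonal path $P$ in $\ov\HH\setminus\R_-$ from $1$ to an interior point of $C$. Exhaust the interior of $C$ by increasing closed Jordan discs $C_n$ that contain this point. By Carath\'eodory's kernel theorem, the right-hand side of \eqref{restr} for the filling of $P\cup C_n$ converges to that for the filling of $P\cup C$. So, almost surely, if $\gamma$ avoids $P$ and the interior of $C$, then it avoids $C$. There are countably many pairs $(C,P)$, and the claim follows.

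An island that meets $\gamma$ in exactly one point is therefore disjoint from $R(\gamma)$, and omitting it does not change $R(S)$. Let $\Sigma$ be the union, in the Riemann sphere, of $\R\cup\{\infty\}$, of $\gamma$, and of the islands that meet $\gamma$ in at least two points. The diameters of these islands tend to $0$, so $\Sigma$ is a locally connected continuum. It has no cut point: neither $\R\cup\{\infty\}\cup\gamma$ nor any island has one, and each island is attached at two points or more.

Every complementary component of such a continuum is a Jordan domain \cite[\S61.II]{Kur}. In particular $R(S)\cap\HH$ is one. Its boundary consists of $[0,\infty]$ and of a complementary arc, which is $\eta$.\qed

\subsection{Proof of Lemma \ref{trace}}

By \eqref{law} and Lemma~\ref{jordan}, $U=R(\ov{K_\infty})\cap\HH$ is a Jordan domain. Let $\psi:\HH\to U$ be a conformal map that sends $(0,\infty)$ onto itself. It extends to a homeomorphism of the closures, and we must show that $\psi(\R_-)$ generates the chain. We use the deterministic criterion of Rohde and Schramm \cite[Theorem 4.1]{RS}: \emph{if $\lim_{y\downarrow0}g_t^{-1}(W_t+iy)$ exists for all $t$ and is continuous in $t$, then this curve generates the chain.}

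\medbreak
\emph{The right side of the past stays on the boundary of $U$.} Apply Proposition~\ref{avoid} to $[1/n,n]^\eps$, with any $o\le0$. As $\eps\to0$, the hull $A_0$ shrinks to $[1/n,n]$, so that $Z_0(A_0)\to1$ by \eqref{bounds}. Hence $\ov{K_\infty}$ avoids $(0,\infty)$ for every force point.

By the Markov property of $(W,O)$, it follows that almost surely, for all rational $t$, the domain $g_t(U)$ contains a neighborhood in $\HH$ of $(W_t,\infty)$. The same then holds for all $t$. Indeed, for $y>W_t$ and $s$ close to $t$, the Loewner flow from time $t$ to time $s$ is conformal near $y$, is real on $\R$, and sends $y$ into $(W_s,\infty)$.

\medbreak
\emph{The tip exists.} The conformal map $\psi^{-1}\circ g_t^{-1}$ from $g_t(U)$ onto $\HH$ is bounded on bounded sets. By Schwarz reflection, it extends across $(W_t,\infty)$ and maps this half-line increasingly onto some $(x_t,\infty)$, with $-\infty<x_t\le0$ and $x_0=0$. So $g_t^{-1}$ tends to $\psi(x_t)$ along a curve in $\HH$ that ends at $W_t$ and stays close enough to $(W_t,\infty)$. By Lindel\"of's theorem, applied to the bounded function $g_t^{-1}(z)-z$, we get $g_t^{-1}(W_t+iy)\to\psi(x_t)$ as $y\downarrow0$.

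\medbreak
\emph{The tip moves continuously.} Put $\psi_t=g_t\circ\psi$, which maps $(x_t,\infty)$ increasingly onto $(W_t,\infty)$. If $x>x_s$, running the flow from $\psi_s(x)$ for a short time in either direction shows that $x>x_t$ for $t$ near $s$. Thus $\limsup_{t\to s}x_t\le x_s$.

Suppose next that $x_{t_n}\le y<x_s$ for some sequence $t_n\to s$. The continuity of $W$ implies that $\psi_{t_n}\to\psi_s$ uniformly on $\HH$ (see \cite[Sections 3.4 and 4.1]{Law}). For $y<x<x_s<x'$, we have
\[
W_{t_n}<\psi_{t_n}(x)<\psi_{t_n}(x').
\]
Letting $n\to\infty$ and then $x'\downarrow x_s$ shows that $\psi_s$ has the constant boundary value $W_s$ on $(y,x_s)$. This is impossible for a non-constant analytic function. Hence $t\mapsto x_t$ is continuous.

\medbreak
By the criterion, $t\mapsto\psi(x_t)$ generates the chain. The capacity of $K_t$ increases strictly to infinity, so $\min_{s\le t}x_s$ decreases strictly to $-\infty$. This minimum is therefore equal to $x_t$, and $t\mapsto\psi(x_t)$ is a parametrization of the simple curve $\psi(\R_-)$.\qed

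\medbreak
By \eqref{law}, the simple curve $\eta$ has the same law as the right boundary of $\ov{K_\infty}$, which by Lemma~\ref{trace} is the SLE$_\kappa(\rho)$ curve. This proves Theorem~\ref{main2}.

\end{document}
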